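\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Ent}{\mathcal{I}}
\newcommand{\dens}{\mathsf{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cut}{\square}
\DeclareMathOperator{\Ber}{Ber}

\title[A short proof of the lower tail phase transition]
{A short proof of the first order phase transition for sparse lower tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
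Chin recently proved that, for every nonbipartite graph $H$, the sparse lower tail variational problem has a single threshold, at which the constant minimizer coexists with a nonconstant one of strictly larger edge density. We give a shorter proof, with a density gap that is the same for the triangle and larger for every other $H$. The key estimate comes from one telescoping identity and the Cauchy--Schwarz inequality. We also compute the jump in the derivative of the rate function exactly. Finally, we prove Chin's description of the conditioned random graph for $n^{-1/m_2(H)}\ll p\ll1$ directly, with a second moment argument in place of the results of Kozma and Samotij.
\end{abstract}

\maketitle

\section{Introduction}

Fix a nonbipartite graph $H$ with $k=e(H)$ edges. Let $N_H(G)$ count the copies of $H$ in a graph $G$, and let $N_H(p)$ be this count in the random graph $G(n,p)$. For $q\in(0,1)$ we consider the lower tail event
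\[
  \cL:=\bigl\{G:N_H(G)\le q^k\,\E[N_H(p)]\bigr\}.
\]

Chatterjee and Varadhan \cite{CV} expressed the exponential rate of such events at constant $p$ through a minimization over graphons, and Kozma and Samotij \cite{KS} obtained a variational formula for all $p\gg n^{-1/m_2(H)}$. When $p\to0$ the problem takes the following form. Put $h(x):=x\log x-x+1$ for $x\ge0$. A graphon, that is, a symmetric measurable $W\colon[0,1]^2\to[0,1]$, has \emph{cost}, \emph{edge density} and \emph{$H$-density}
\[
  \Ent(W):=\int h(W),\qquad \dens(W):=\int W,\qquad
  t(H,W):=\int_{[0,1]^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v).
\]
Define
\[
  \Phi(H,\eta):=\min\{\Ent(W):t(H,W)\le\eta\},\qquad \Phi(q):=\Phi(H,q^k).
\]
We call $W$ \emph{feasible at $q$} if $t(H,W)\le q^k$, and we write $\cM_q$ for the set of feasible graphons of cost $\Phi(q)$. The constant graphon $q$ is feasible, so $\Phi(q)\le h(q)$.

Zhao \cite[Conjecture 2.4]{Zhao} conjectured that there is a threshold such that the constant is the unique minimizer above it, one of several minimizers at it, and not a minimizer below it. Chin \cite{Chin} proved this conjecture in a quantitative form. The purpose of this paper is to give a simpler proof of his theorem, and also of the two results that accompany it.

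\subsection{Results}

For $q\in(0,1)$ set
\[
  \kappa(q):=\frac{k^2q^{2k-2}}{8\binom k3^2\log^3(1/q)}.
\]
The corresponding function in \cite{Chin} has $c_H$ in place of $\binom k3$, where $c_{K_3}=1$ and $c_H=2^k$ otherwise. As $\binom k3\le c_H$, each theorem below implies its counterpart there. The main theorem is the following.

\begin{theorem}\label{thm:main}
Exactly one number $q_c\in(0,1)$ satisfies the following three statements.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
  \item For $q>q_c$, the constant $q$ is the only element of $\cM_q$.
  \item For $q<q_c$, we have $\Phi(q)<h(q)$, and each $W\in\cM_q$ is nonconstant with $\dens(W)\ge q+\kappa(q)$.
  \item The set $\cM_{q_c}$ contains the constant $q_c$ as well as a nonconstant graphon. Each of its nonconstant elements $W$ has $\dens(W)\ge q_c+\kappa(q_c)$.
\end{enumerate}
\end{theorem}

Let $\eta_c:=q_c^k$ and $\Delta:=\max_{W\in\cM_{q_c}}\dens(W)-q_c$, so that $\Delta\ge\kappa(q_c)$. The next theorem shows that the rate function has a corner at $\eta_c$. The formula for the jump is obtained in \cite{Chin} as a lower bound.

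\begin{theorem}\label{thm:corner}
We have $\Phi(H,\eta)=h(\eta^{1/k})$ for $\eta\in[\eta_c,1)$. Both one-sided derivatives of $\Phi(H,\cdot)$ exist at $\eta_c$, and
\[
  \Phi'_+(H,\eta_c)=\frac{\log q_c}{kq_c^{k-1}},\qquad
  \Phi'_-(H,\eta_c)-\Phi'_+(H,\eta_c)=\frac{\Delta}{kq_c^k}\ \ge\ \frac{\kappa(q_c)}{kq_c^k}\ >\ 0 .
\]
\end{theorem}

The last theorem concerns the random graph. Here $A_G$ is the step kernel of the adjacency matrix of $G$, and $\dist_\cut$ is distance in the cut metric.

\begin{theorem}\label{thm:prob}
Fix $q\in(0,1)$, and suppose that $p\to0$ and $pn^{1/m_2(H)}\to\infty$. Let $G_\cL$ be $G(n,p)$ conditioned on $\cL$, and put $\rho_n:=e(G_\cL)/(\binom n2p)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
  \item $N_H(G_\cL)/\E[N_H(p)]\to q^k$ in probability.
  \item $\dist_\cut(A_{G_\cL}/p,\cM_q)\to0$ in probability.
  \item For each $\varepsilon>0$, with probability tending to one, $\rho_n$ is within $\varepsilon$ of $q$ if $q>q_c$, of $[q+\kappa(q),1]$ if $q<q_c$, and of $\{q_c\}\cup[q_c+\kappa(q_c),1]$ if $q=q_c$.
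\end{enumerate}
\end{theorem}

Apart from textbook analysis and probability, the proofs use only the compactness of graphon space and the continuity of $t(H,\cdot)$.

\subsection{Related work}

\subsubsection*{The variational problem}
Zhao \cite{Zhao} showed that the constant is the unique minimizer for $q$ near $1$ and is not a minimizer for $q$ near $0$. He also found the scaling identity for $h$ used in Section~\ref{sec:transition}. Chin \cite{Chin} is the closest work to ours. The plan of playing the strong convexity of $h$ against a cubic error term, and of deducing coexistence from the resulting density gap, is his. For $H=K_3$, Huang and Li \cite{HL} have since determined $q_c=0.2096\ldots$ and all the minimizers, by a considerably more involved argument.

\subsubsection*{Expansions around a constant}
Lemma~\ref{lem:cubic} is a version of the approximate Sidorenko inequality in \cite[Section 3]{Chin}, which is credited there to van der Poel. The proof in \cite{Chin} follows the subgraph expansions of Lov\'asz \cite{LovaszSigned} and of Kenyon, Radin, Ren and Sadun \cite{KRRS}.

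\subsubsection*{The conditioned graph}
Conditioning on a few coordinates in order to weaken correlations is known as pinning or correlation rounding; see Montanari \cite{Montanari}, Barak, Raghavendra and Steurer \cite{BRS}, and Jain, Koehler and Risteski \cite{JKR}. Kozma and Samotij \cite{KS} made this idea work for sparse lower tails. From their argument we take the domination of the conditional edge probabilities by $p$, and the device of enlarging the pinned set by a random sample. Telescoping a subgraph count against a bounded model is familiar from transference principles such as that of Conlon and Gowers \cite{CG}; see Nenadov \cite{Nenadov} for a recent simplification. For triangles, Huang and Li \cite{HL} give their own reduction to the variational problem. The window $p\asymp n^{-1/m_2(H)}$, which we do not consider, is studied in \cite{JPPS,KP}.

\subsection{Proof overview}

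\subsubsection*{The variational problem}
The heart of Theorem~\ref{thm:main} is that $t(H,W)$ lies above its tangent at the constant $q$, up to an error of order $\|W-q\|_2^3$. In \cite{Chin} this comes from expanding $t(H,W)$ around $\dens(W)$ into $2^k$ subgraph densities, classifying the subgraphs, resumming the stars with Jensen's inequality, bounding the rest by a generalized Cauchy--Schwarz inequality, and recentering at $q$. The triangle needs its own computation. We expand around $q$ and stop as soon as two factors $W-q$ have appeared. Each of the resulting terms is a weighted square up to cubic errors, and one argument covers every $H$.

We then define $q_c$ as the largest $q$ at which some other graphon is at least as good as the constant. With this definition, uniqueness above $q_c$ is automatic and coexistence amounts to the existence of a largest such $q$. We need neither the continuity of $\Phi$ nor Zhao's results near $0$ and $1$. For Theorem~\ref{thm:corner}, we scale once down from $q_c$ and once up to $q_c$. This squeezes the difference quotient, so no semiconcavity lemma is required.

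\subsubsection*{The conditioned graph}
The proof of Theorem~\ref{thm:prob} in \cite{Chin} quotes the lower tail theorem and the entropy increment lemma of \cite{KS}, and passes through finite variational problems. Our proof uses none of these. The conditional edge probabilities divided by $p$ lie in $[0,1]$, so the pinned set can be chosen to maximize an ordinary $L^2$ energy. A second moment computation then shows that the $H$-count factorizes. A single exponential moment bounds both the cost of the conditional probabilities and their cut distance from the graph.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the facts about graphons that we need. Section~\ref{sec:gap} proves the density gap, and Section~\ref{sec:transition} deduces Theorems~\ref{thm:main} and~\ref{thm:corner}. The proof of the main theorem ends with Section~\ref{sec:threshold}. Section~\ref{sec:conditioned} proves Theorem~\ref{thm:prob}.

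\subsection{Notation}

The edges of $H$ are $e_1,\dots,e_k$, in any fixed order, and $m_2(H)$ is the maximum of $(e(F)-1)/(v(F)-2)$ over $F\subseteq H$ with $e(F)\ge2$. Functions that agree almost everywhere are identified. Logarithms are natural, $0\log0=0$, and $0^0=1$.

\section{Preliminaries}\label{sec:prelim}

The cut norm of a bounded symmetric kernel is $\|U\|_\cut:=\sup_{A,B\subseteq[0,1]}|\int_{A\times B}U|$. The cut distance of $U$ and $W$ is the infimum of $\|U-W'\|_\cut$ over relabelings $W'$ of $W$ by measure-preserving bijections. The edge density is clearly $1$-Lipschitz for this distance. Once graphons at distance zero are identified, they form a compact metric space on which $t(H,\cdot)$ is continuous \cite[Theorem 9.23 and Lemma 10.23]{LovaszBook}.

The cost $\Ent$ is lower semicontinuous on this space. Indeed, a convergent sequence of graphons converges in cut norm after relabeling, and hence weakly in $L^2$, while $\Ent$ is convex and $L^2$-continuous. Consequently, if $W_j$ is feasible at $q_j$ and $q_j\to q$, then along a subsequence $W_j$ converges to a graphon $W$ such that
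\begin{equation}\label{eq:limit}
  W\text{ is feasible at }q,\qquad \Ent(W)\le\liminf_j\Ent(W_j),\qquad \dens(W)=\lim_j\dens(W_j).
\end{equation}
In particular, $\cM_q$ is nonempty and compact.

\section{The density gap at the constant graphon}\label{sec:gap}

In this section $q\in(0,1)$ and $W$ is a graphon. We write $V:=W-q$, $m:=\int V$ and $\sigma:=\|V\|_2$.

\begin{lemma}\label{lem:cubic}
We have $t(H,W)\ge q^k+kq^{k-1}m-\binom k3\sigma^3$.
\end{lemma}

\begin{proof}
Let $(x_v)_{v\in V(H)}$ be independent and uniform in $[0,1]$. For $e_i=uv$ put $W_i:=W(x_u,x_v)$ and $V_i:=W_i-q$. Multiplying out $\prod_i(q+V_i)$ from left to right, and stopping once two factors $V$ have been chosen, gives
\[
  t(H,W)=q^k+kq^{k-1}m+\sum_{i<j}q^{j-2}\,\E\Bigl[V_iV_j\prod_{l>j}W_l\Bigr].
\]
In the term $(i,j)$, replace $W_l$ by $q$ whenever $e_i\cap e_j\cap e_l=\varnothing$.

After these replacements every term of the sum is nonnegative. If $e_i$ and $e_j$ are disjoint, the term is a power of $q$ times $m^2$. If they meet at $v$, then all remaining edges contain $v$, so their factors are independent given $x_v$. The term is then a power of $q$ times $\int(f-q)^2f^r$, where $f(x):=\int W(x,y)\dd y\ge0$ and $r$ is the number of remaining factors $W_l$.

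There are at most $\binom k3$ replacements. If they are made one at a time, each changes the sum by at most $\E|V_iV_jV_l|$, since all other factors lie in $[0,1]$. It remains to see that $\E|V_iV_jV_l|\le\sigma^3$ when the three edges have no common vertex. If two of them are disjoint, the product of their factors has $L^2$ norm $\sigma^2$ by independence, and Cauchy--Schwarz gives the bound. Otherwise they form a triangle, and two applications of Cauchy--Schwarz give
\[
  \E|V_iV_jV_l|\le\iint|V(x,y)|\,\|V(x,\cdot)\|_2\,\|V(y,\cdot)\|_2\dd x\dd y\le\sigma^3.\qedhere
\]
\end{proof}

Call $W$ a \emph{rival at $q$} if it is feasible at $q$, satisfies $\Ent(W)\le h(q)$, and is not the constant $q$.

\begin{corollary}\label{cor:gap}
Every rival $W$ at $q$ satisfies $\dens(W)\ge q+\kappa(q)$ and is nonconstant.
\end{corollary}

\begin{proof}
Let $L:=\log(1/q)$. Since $h'(q)=-L$ and $h''\ge1$ on $(0,1]$, Taylor's theorem gives $0\ge\Ent(W)-h(q)\ge-Lm+\sigma^2/2$. Thus $0<\sigma^2\le2Lm$. By feasibility and Lemma~\ref{lem:cubic},
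\[
  kq^{k-1}m\le\binom k3\sigma^3\le\binom k3(2Lm)^{3/2},
\]
which rearranges to $m\ge\kappa(q)$. A feasible constant has $m\le0$, so $W$ is nonconstant.
\end{proof}

\section{The threshold, coexistence, and the corner}\label{sec:transition}

Let $W$ be feasible at $q$ and let $0<s<1/q$. The graphon $\min\{sW,1\}$ is feasible at $sq$, and its cost is at most $\int h(sW)$ because $h\ge0=h(1)$. The identity $h(sx)=sh(x)+(s\log s)x+1-s$ therefore gives
\begin{equation}\label{eq:scaling}
  \Phi(sq)-h(sq)\le s\bigl(\Ent(W)-h(q)\bigr)+s\log s\,\bigl(\dens(W)-q\bigr).
\end{equation}
This use of scaling is from \cite[Section 4.2]{Zhao}. The truncation at $1$, which matters only for Theorem~\ref{thm:corner}, appears in \cite[Section 4.2]{Chin}.

\subsection{The threshold and coexistence}\label{sec:threshold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The balanced complete bipartite graphon has $H$-density $0$ and cost $\frac12<h(\frac18)$, so it is a rival at $\frac18$. Let $q_c$ be the supremum of the $q\in(0,1)$ that have a rival. Each such $q$ has $\kappa(q)\le1$ by Corollary~\ref{cor:gap}, and $\kappa(q)\to\infty$ as $q\to1$. Hence $\frac18\le q_c<1$.

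Choose rivals $W_j$ at parameters $q_j\to q_c$. By \eqref{eq:limit} and Corollary~\ref{cor:gap}, a subsequential limit $W_c$ is feasible at $q_c$ and satisfies $\Ent(W_c)\le h(q_c)$ and $\dens(W_c)\ge q_c+\kappa(q_c)$. So $W_c$ is a rival at $q_c$.

For $q>q_c$ there is no rival, which is statement (i).

For $q<q_c$, apply \eqref{eq:scaling} to $W_c$ at $q_c$ with $s=q/q_c<1$. This gives $\Phi(q)<h(q)$. Every minimizer at $q$ is thus a rival, and Corollary~\ref{cor:gap} gives (ii).

If $\Phi(q_c)<h(q_c)$, then $\Phi(q)\le\Phi(q_c)<h(q)$ for $q$ slightly larger than $q_c$, contrary to (i). So $\Phi(q_c)=h(q_c)$, and $\cM_{q_c}$ consists of the constant $q_c$ and the rivals at $q_c$, among which is $W_c$. Corollary~\ref{cor:gap} gives (iii).

Finally, (i) and (ii) force $q_c=\sup\{q:\Phi(q)<h(q)\}$, so $q_c$ is unique.
\end{proof}

\subsection{The size of the corner}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
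By Theorem~\ref{thm:main} we have $\Phi(q)=h(q)$ on $[q_c,1)$, so $\Phi'_+(q_c)=\log q_c$. Let $q<q_c$ and $W_q\in\cM_q$. Apply \eqref{eq:scaling} to a densest element of $\cM_{q_c}$ with $s=q/q_c$, and to $W_q$ with $s=q_c/q$. The two resulting inequalities read
\[
  \frac q{q_c}\,\Delta\ \le\ \frac{\Phi(q)-h(q)}{\log(q/q_c)}\ \le\ \dens(W_q)-q .
\]
As $q\uparrow q_c$, every limit point of $W_q$ lies in $\cM_{q_c}$, by \eqref{eq:limit} and $\Ent(W_q)\le h(q)\to\Phi(q_c)$. The right side therefore has upper limit at most $\Delta$, and the middle term tends to $\Delta$. This says that $\Phi'_-(q_c)$ exists and equals $\log q_c+\Delta/q_c$. Passing to the variable $\eta=q^k$ divides both derivatives by $kq_c^{k-1}$.
\end{proof}

\section{The conditioned random graph}\label{sec:conditioned}

We work under the hypotheses of Theorem~\ref{thm:prob}, with $n$ large. Put $\tau:=(pn^{1/m_2(H)})^{-1/2}$. Then $\tau\to0$ and $\tau pn^{1/m_2(H)}\to\infty$, so
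\begin{equation}\label{eq:supercritical}
  n^{v(F)-2}(\tau p)^{e(F)-1}\to\infty\qquad\text{for every }F\subseteq H\text{ with }e(F)\ge2 .
\end{equation}
Taking $F$ to be a path with two edges shows that $np\to\infty$.

Let $E:=\binom{[n]}2$ and $N:=|E|$. Write $Y\in\{0,1\}^E$ for the edge indicators of the random graph, $Y_S:=(Y_e)_{e\in S}$, and $X:=Y/p$. From now on $\E$ refers to the law of $G_\cL$, while $\Pr_0$ and $\E_0$ refer to the unconditioned graph $G(n,p)$. We put $D_n:=-\log\Pr_0(\cL)$.

We identify $z\in\mathbb R^E$ with its $n\times n$ step kernel, taken to be zero on the diagonal blocks, so that $X=A_{G_\cL}/p$. Let $\Lambda(z)$ be the average of $\prod_iz_{\phi(e_i)}$ over injections $\phi\colon V(H)\to[n]$. Then $\Lambda(X)$ is the ratio in Theorem~\ref{thm:prob}(i), and $\cL=\{\Lambda(X)\le q^k\}$. Noninjective maps and diagonal blocks both have proportion $O(1/n)$, so uniformly over $z\in[0,1]^E$,
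\begin{equation}\label{eq:step}
  t(H,z)=\Lambda(z)+O(1/n),\qquad \Ent(z)=\frac1N\sum_eh(z_e)+O(1/n).
\end{equation}

\subsection{Pinning}

For $S\subseteq E$ and $e\in E$ define
\[
  a^S_e:=\E[X_e\mid Y_{S\setminus e}].
\]
The event $\cL$ is decreasing. Hence, given all other coordinates, $Y_e$ is either $\Ber(p)$ or forced to be $0$, which means that $a^E_e\in\{0,1\}$. By the tower property, and by removing one factor at a time, we obtain
\begin{equation}\label{eq:domination}
  a^S\in[0,1]^E\qquad\text{and}\qquad \E\prod_{e\in B}X_e\le1\qquad\text{for all }S,B\subseteq E .
\end{equation}

\begin{lemma}\label{lem:pinning}
There is a deterministic $S\subseteq E$ with $|S|=o(N)$ such that $a:=a^S$ satisfies
\[
  \E\bigl|\E[\Lambda(X)\mid Y_S]-\Lambda(a)\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Choose $S$ to maximize $\sum_e\E[(a_e^S)^2]-|S|/\sqrt\tau$. Comparison with the empty set gives $|S|\le\sqrt\tau N$. Comparison with $S\cup T$, together with the orthogonality of martingale increments, gives
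\begin{equation}\label{eq:energy}
  \sum_e\E\bigl[(a_e^{S\cup T}-a_e)^2\bigr]\le|T|/\sqrt\tau\qquad\text{for every }T\subseteq E .
\end{equation}

Changing $a$ to $X$ one edge of $H$ at a time writes $\Lambda(X)-\Lambda(a)$ as a sum of $k$ terms. The $i$th term is $N^{-1}\sum_e(X_e-a_e)g_e$, where $g_e$ is the average of
\[
  Z_\phi:=\prod_{j<i}X_{\phi(e_j)}\prod_{j>i}a_{\phi(e_j)}
\]
over the injections with $\phi(e_i)=e$. Fix $i$. As $a$ is a function of $Y_S$, it suffices to show that
\[
  R_e:=\E\bigl|\E[(X_e-a_e)g_e\mid Y_S]\bigr|
\]
has average $o(1)$ over $e\in E$. By \eqref{eq:domination} we have $R_e\le2$, so the edges of $S$ may be ignored.

Let $e\notin S$. For $T\subseteq E$, define $Z^T_\phi$ and $g_e^T$ by replacing each factor $X_f$ in $Z_\phi$ with $X_f\mathbf 1_{f\in T}/\tau$, leaving the factors $a_f$ unchanged. Then $g_e-g_e^T$ is a function of $Y_{E\setminus e}$, and $g_e^T$ is a function of $Y_{(S\cup T)\setminus e}$. The tower property gives
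\[
  \E[(X_e-a_e)g_e\mid Y_S]=\E\bigl[(a_e^E-a_e)(g_e-g_e^T)+(a_e^{S\cup T}-a_e)g_e^T\bigm|Y_S\bigr],
\]
and therefore
\begin{equation}\label{eq:split}
  R_e\le\E|g_e-g_e^T|+\E\bigl[|a_e^{S\cup T}-a_e|\,g_e^T\bigr].
\end{equation}

Now let $T$ contain each edge with probability $\tau$, independently of the other edges and of $Y$, and include $T$ in the expectations. Averaging $g_e^T$ over $T$ gives $g_e$. For injections $\phi,\psi$ that send $e_i$ to $e$, let $r$ be the number of edges common to $\{\phi(e_j):j<i\}$ and $\{\psi(e_j):j<i\}$. From $X_f^2=X_f/p$ and \eqref{eq:domination} we get
\[
  \E[Z_\phi^TZ_\psi^T]=\tau^{-r}\,\E[Z_\phi Z_\psi]\le(\tau p)^{-r}.
\]
Let $\beta$ be the average of $(\tau p)^{-r}\mathbf 1_{r\ge1}$ over all such pairs $\phi,\psi$; it does not depend on $e$. Then
\[
  \E[(g_e^T)^2]\le1+\beta,\qquad \E[(g_e^T-g_e)^2]=\E[(g_e^T)^2]-\E[g_e^2]\le\beta .
\]
When $r\ge1$, the common edges together with $e$ form $\phi(F)$ for some $F\subseteq H$ with $r+1$ edges and no isolated vertices. Given $\phi$ and $F$, only a proportion $O(n^{2-v(F)})$ of the maps $\psi$ cover the vertices of $\phi(F)$. So $\beta=O\bigl(\sum_Fn^{2-v(F)}(\tau p)^{1-e(F)}\bigr)$, which tends to $0$ by \eqref{eq:supercritical}. Finally, \eqref{eq:split}, Cauchy--Schwarz, \eqref{eq:energy} and $\E|T|=\tau N$ yield
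\[
  \frac1N\sum_{e\notin S}R_e\le\sqrt\beta+\tau^{1/4}\sqrt{1+\beta}\to0 .\qedhere
\]
\end{proof}

\subsection{The cost of the marginals and their distance from the graph}

We keep $S$ and $a$ as in Lemma~\ref{lem:pinning}.

\begin{lemma}\label{lem:exponential}
For each fixed $\lambda\in(0,\frac12]$,
\[
  \E\,\Ent(a)+\lambda\,\E\|X-a\|_\cut\le\frac{D_n}{Np}+\lambda^2+o(1).
\]
\end{lemma}

\begin{proof}
Let $\cC\subseteq[-1,1]^E$ consist of the vectors $c_{uv}=\pm\frac12\bigl(\mathbf 1_A(u)\mathbf 1_B(v)+\mathbf 1_A(v)\mathbf 1_B(u)\bigr)$ with $A,B\subseteq[n]$, so that $|\cC|\le2\cdot4^n$. The cut norm of a step kernel is attained on unions of steps, so $\|z\|_\cut\le\max_{c\in\cC}N^{-1}\sum_ec_ez_e$ for all $z\in\mathbb R^E$.

Regard $a$ as a function of $Y_S$, and set it to $0$ at values of $Y_S$ that cannot occur on $\cL$. For $c\in\cC$ put
\[
  M_c:=\prod_{e\notin S}w_e^{Y_e}\exp\bigl(p(1-w_e)\bigr),\qquad w_e:=a_e(1+\lambda c_e).
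\]
Under $\Pr_0$ and given $Y_S$, the factors are independent with means $(1-y)\exp(y)\le1$, where $y=p(1-w_e)$. So $\E_0M_c\le1$ and $\E\max_cM_c\le|\cC|/\Pr_0(\cL)$. By Jensen's inequality,
\[
  \E\max_c\log M_c\le D_n+O(n)=D_n+o(Np).
\]

On $\cL$ we have $M_c>0$, because $a_e=0$ forces $Y_e=0$ there. Since $\log(1+x)\ge x-x^2$ for $|x|\le\frac12$,
\[
  \frac{\log M_c}{Np}\ge\frac1N\sum_{e\notin S}\Bigl(X_e\log a_e-a_e+1+\lambda c_e(X_e-a_e)-\lambda^2X_e\Bigr).
\]
Take the maximum over $c$ and then the expectation, using $\E[X_e\log a_e-a_e+1]=\E\,h(a_e)$ and $\E X_e\le1$. Restoring the edges of $S$ changes the result by $O(|S|/N)=o(1)$, as $0\le h(a_e)\le1$ and $\E|X_e-a_e|\le2$. The lemma now follows from \eqref{eq:step}.
\end{proof}

The matching bound on $D_n$ is the usual change of measure.

\begin{lemma}\label{lem:tilt}
We have $\limsup_nD_n/(Np)\le\Phi(q)$.
\end{lemma}

\begin{proof}
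Take $W\in\cM_q$ and $s\in(0,1)$. Let $Q$ be the law of the graph obtained by choosing $x_1,\dots,x_n$ independently and uniformly in $[0,1]$, and then including each edge $uv$ independently with probability $psW(x_u,x_v)$. Under $Q$, the mean of $\Lambda(X)$ is $t(H,sW)<q^k$. Vertex-disjoint copies of $H$ are independent. Pairs of copies that meet in a given $F\subseteq H$ with $v(F)\ge1$ contribute $O(n^{-v(F)}p^{-e(F)})$ to the variance, and this is $o(1)$ by \eqref{eq:supercritical} and $np\to\infty$. Hence $Q(\cL)\to1$.

Data processing and the convexity of relative entropy give
\[
  Q(\cL)D_n-\log2\le\KL(Q\|\Pr_0)\le N\int\KL\bigl(\Ber(psW)\,\|\,\Ber(p)\bigr)=Np\bigl(\Ent(sW)+O(p)\bigr).
\]
Divide by $Np$, let $n\to\infty$, and then let $s\uparrow1$.
\end{proof}

\subsection{Structure, saturation, and edge density}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
It is enough to show that every subsequence has a further subsequence along which the conclusions hold. Since graphon space is compact, we may therefore assume that $a$ converges in law to a random graphon $U$.

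Lemma~\ref{lem:pinning}, \eqref{eq:step} and $\Lambda(X)\le q^k$ show that $\E(t(H,a)-q^k)_+\to0$. So almost surely $U$ is feasible at $q$, and in particular $\Ent(U)\ge\Phi(q)$. Lower semicontinuity gives $\E\,\Ent(U)\le\liminf_n\E\,\Ent(a)$. Lemmas~\ref{lem:exponential} and~\ref{lem:tilt} then yield
\[
  \E\bigl[\Ent(U)-\Phi(q)\bigr]+\lambda\limsup_n\E\|X-a\|_\cut\le\lambda^2\qquad\text{for all }\lambda\in(0,\tfrac12].
\]
Both terms on the left are nonnegative. Dividing by $\lambda$ and letting $\lambda\to0$, we find that $U\in\cM_q$ almost surely and that $\E\|X-a\|_\cut\to0$. This proves (ii).

Every $W\in\cM_q$ has $t(H,W)=q^k$. Otherwise $(1-s)W+s$ would be feasible for small $s>0$, and by convexity its cost would be at most $(1-s)\Ent(W)$, which is less than $\Ent(W)$ since $W\not\equiv1$. Hence $\E\Lambda(X)=\E\,t(H,a)+o(1)\to q^k$. Markov's inequality for the nonnegative variable $q^k-\Lambda(X)$ gives (i).

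Finally, $\rho_n=\frac n{n-1}\dens(X)$ and $\dens$ is $1$-Lipschitz in cut distance, so (iii) follows from (ii) and Theorem~\ref{thm:main}.
\end{proof}

\end{document}
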